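\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\sH}{\mathscr H}
\newcommand{\sF}{\mathscr F}
\newcommand{\sD}{\mathscr D}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Hfm}{H_{\mathrm f,m}}
\newcommand{\ph}{\hat\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\rI}{\mathrm I}
\newcommand{\rII}{\mathrm{II}}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
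\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\sc Ground states of atoms and molecules in the semi-relativistic Pauli-Fierz model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $N$-electron semi-relativistic Pauli-Fierz Hamiltonian
\[
H=\sum_{j=1}^N\sqrt{(p_j-A(x_j))^2-\beta\,\sigma_j\cdot B(x_j)+M^2}+V+\Hf ,
\qquad M\ge0,\quad 0\le\beta\le1,
\]
with massless photons, no infrared cutoff and arbitrary non-zero coupling. Only the parameter value $(M,\beta)=(0,1)$ is excluded. We prove that $H$ has a ground state whenever its lowest energy lies below the ionization threshold. For sharp or smooth ultraviolet cutoffs, we verify this condition for all atoms and molecules with $N<Z+1$, up to and including the critical Coulomb coupling $2/\pi$. In particular $|p-A(x)|-\alpha Z/|x|+\Hf$ has a ground state for $0<\alpha Z\le2/\pi$, although it has none without the radiation field. The proofs rest on a Hardy-type inequality in Fock space and on an interpolation between common and independent radiation fields.
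\end{abstract}

\section{Introduction}
\subsection{Semi-relativistic Pauli-Fierz model}
The semi-relativistic Pauli-Fierz (SRPF) model couples charged particles with a square-root kinetic energy to the quantized radiation field. For $N$ electrons of mass $M\ge0$ its Hamiltonian is
\begin{equation}\label{H}
H=\sum_{j=1}^N T_j+V+\Hf,\qquad
T_j=\sqrt{(p_j-A(x_j))^2-\beta\,\sigma_j\cdot B(x_j)+M^2}.
\end{equation}
Here $A$ is the quantized vector potential with ultraviolet cutoff $\ph$, $B=\nabla\times A$, and $\Hf$ is the free field energy. The value $\beta=0$ gives the spinless kinetic energy and $\beta=1$ the square root of the Pauli operator. Since photons are massless, the bottom of the spectrum is not isolated, and it is a delicate question whether it is an eigenvalue.

Hidaka, Hiroshima and Sasaki \cite{HHS} considered one massless particle, that is, $N=1$ and $M=\beta=0$. Their main theorem gives a ground state under two hypotheses on the Hamiltonians with photon mass $m>0$: these must have normalized ground states $\Phi_m$, and $\|\langle x\rangle^2\Phi_m\|$ must stay bounded as $m\to0$. The hypotheses are verified there for a class of confining potentials. The Coulomb potential is not covered, and for it the massless particle has no bound state at all in the absence of the field.

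In the non-relativistic model much more is known. The binding condition implies the existence of a ground state \cite{GLL}, and it holds for $N$ electrons and nuclei of total charge $Z$ if $N<Z+1$ \cite{LL}. The aim of this paper is to prove both statements for \eqref{H}, including the case $M=0$.

\subsection{Technical improvement and the main results}
We prove the following for $(M,\beta)\ne(0,1)$ and $\ph\ne0$.
\begin{enumerate}
\item $H$ has a ground state if its lowest energy $E$ is below the ionization threshold $\Sigma$ (Theorem \ref{thmA}).
\item A single particle is bound by every potential which binds a non-relativistic particle of a certain mass $M_*>0$, even if $M=0$ (Theorem \ref{thmB}).
\item $E<\Sigma$ holds for atoms and molecules with $N<Z+1$ (Theorem \ref{thmC}).
\end{enumerate}

There are two main new ingredients. The first is the inequality
\begin{equation}\label{introHardy}
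\big\|\,|p-A(x)|^{-1}\Psi\big\|\le C\|(\Hf+1)^{1/2}\Psi\| ,
\end{equation}
which holds for every $\ph\neq0$. The kinetic energy controls the magnetic flux through small loops, and the uncertainty principle for the field prevents this flux from concentrating at zero. By \eqref{introHardy}, confining a massless particle to a region of size $R$ costs an energy $O(R^{-2})$ instead of $O(R^{-1})$. The inequality also removes the low-energy singularity of the non-local pull-through formula.

The second ingredient concerns two groups of electrons at distance $L$. The Coulomb attraction is of order $1/L$, so the interaction through the field has to be $o(1/L)$. Lieb and Loss \cite{LL} localize the photons, which requires a smooth cutoff. We instead couple the groups to two fields which make an angle $\theta$, so that the fields coincide at $\theta=0$ and are independent at $\theta=\pi/2$. The derivative of the ground state energy in $\theta$ is a one-photon exchange term, and we show that it is $O(L^{-11/10})$. Sharp cutoffs are allowed.

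The massless Pauli operator, $(M,\beta)=(0,1)$, remains open. We have no substitute for \eqref{introHardy} in that case.

\subsection{Previous results and organization}
For one electron with $M>0$ and $\beta=1$, the ground state of hydrogen-like atoms was constructed by K\"onenberg, Matte and Stockmeyer \cite{KMS} for $\alpha Z<2/\pi$, and by K\"onenberg and Matte \cite{KM1} for $\alpha Z=2/\pi$. Enhanced binding for $M>0$ is proved in \cite{KM2}. For $M=0$, self-adjointness is shown in \cite{HH15} and massive photons are treated in \cite{HH16}. Hiroshima and Sasaki \cite{HS} bound the ionization energy from below by that of $\sqrt{p^2+M^2}-M+V$, but this bound is zero for a massless particle in a Coulomb potential. For $N\ge2$, Sasaki \cite{Sa} shows that at least one particle is bound if the particles are spinless and obey Bose or Boltzmann statistics. We know of no earlier existence theorem for SRPF atoms with $N\ge2$, or for the Coulomb potential with $M=0$.

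Several ideas are borrowed. The compactness scheme follows \cite{Ge,GLL,HHS}. Removing the infrared singularity by a gauge transformation or a commutator with $x$ goes back to \cite{BFS,HiHS} and is used in \cite{HHS}. The definition of $\Sigma$ is that of \cite{Gr}. Averaging trial states over translations comes from \cite{GLL,HS}, doubling the Fock space from \cite{DG}, and the induction on $N$ from \cite{Zh,LL}. For classical fields, Hardy inequalities produced by a flux appear in \cite{LW}.

Section \ref{s2} defines the model and states the theorems. Section \ref{s3} contains the bounds on the kinetic energy and Section \ref{s4} the pull-through formula. Section \ref{s5} proves compactness of approximate ground states. Section \ref{s6} estimates the interaction between distant groups. The theorems are proved in Section \ref{s7}.

\section{Definition of the SRPF model and main results}\label{s2}
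\subsection{Definition of the SRPF model}
Let $\sF$ be the boson Fock space over $\fh=L^2(\RR^3\times\{1,2\})$. We suppress the polarization index, and $\int dk$ includes the sum over it when it is present. Inner products and $a(f)$ are antilinear in the first argument and in $f$, respectively. Put $\omega(k)=|k|$, $\omega_m=(\omega^2+m^2)^{1/2}$ and
\[
\Hf=d\Gamma(\omega),\qquad \Hfm=d\Gamma(\omega_m),\qquad \cN=d\Gamma(1),\qquad \Lambda=(\Hf+1)^{1/2}.
\]
With measurable real polarization vectors $e(k)\perp k$, define
\[
G_x(k)=\frac{\ph(k)}{\sqrt{2\omega(k)}}\,e(k)\,e^{-ik\cdot x},\qquad A(x)=a(G_x)+a^*(G_x).
\]
The charge is absorbed in $\ph$. We assume:
\begin{enumerate}
\item[\bf(C)] $\ph(-k)=\overline{\ph(k)}$, and $\ph,\ \ph/\omega\in L^2(\RR^3)$.
\end{enumerate}
Then all $A_\mu(x)$ commute with each other, and $\|A_\mu(x)\Psi\|\le C\|\Lambda\Psi\|$.

The Hilbert space is $\sH=\bigwedge^NL^2(\RR^3;\CC^2)\otimes\sF$, and $X=(x_1,\dots,x_N)$. Operators of a single particle act in the full tensor product. Let $\sF_{\rm fin}$ be the space of vectors in $\Dom(\Hf)$ with finitely many photons, and let $\sD$ be the algebraic tensor product of the spinor-valued $C_0^\infty$-functions with $\sF_{\rm fin}$. For $\beta\in[0,1]$ define isometries $\gamma_\mu:\CC^2\to\CC^2\otimes\CC^4$ by
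\[
\gamma_\mu\xi=\sqrt{1-\beta}\;\xi\otimes\epsilon_\mu+\sqrt\beta\;\sigma_\mu\xi\otimes\epsilon_0,\qquad\mu=1,2,3,
\]
where $\epsilon_0,\dots,\epsilon_3$ is the standard basis. Thus $\gamma_\mu^*\gamma_\nu+\gamma_\nu^*\gamma_\mu=2\delta_{\mu\nu}$. Let $D_j$ be the closure of $\gamma\cdot(p_j-A(x_j))$ on $\sD$, and put
\[
T_j=(D_j^*D_j+M^2)^{1/2}.
\]
This is the precise meaning of $T_j$ in \eqref{H}. The remaining standing assumptions are:
\begin{enumerate}
\item[\bf(M)] Either $M>0$, or $M=0$, $\beta<1$ and $\ph\ne0$.
\item[\bf(V)] $V=V_+-V_-\in L^2_{\rm loc}(\RR^{3N})$ is real and permutation symmetric, and for some $s\in(0,\frac12)$ and $c,C>0$,
\[
\sum_j|p_j|-V_-\ge c\sum_j|p_j|^{2s}-C .
\]
\end{enumerate}
Write $Q(\cdot)$ for form domains. Let $q$ be the form of \eqref{H} on
\[
\cQ=Q\Big(\sum_j|p_j|\Big)\cap Q(V_+)\cap Q(\Hf).
\]
By Lemma \ref{comp} and \eqref{coercive} below, $q$ is continuous on $\cQ$ and bounded from below. Moreover $\sD\cap\sH$ is dense in $\cQ$. We define $H$ as the Friedrichs extension of \eqref{H} on $\sD\cap\sH$. Under the assumptions of \cite{HHS} the operator is essentially self-adjoint \cite{HH15}, so the definitions agree, the spin being a spectator for $\beta=0$.

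\subsection{The main results}
Let $E=\inf\operatorname{spec}(H)$ and
\[
\Sigma=\lim_{R\to\infty}\inf\{q(\Psi):\Psi\in\cQ,\ \|\Psi\|=1,\ \Psi=0\text{ for }|X|<R\}\in(-\infty,\infty].
\]

\begin{theorem}\label{thmA}
Assume {\rm(C), (M)} and {\rm(V)}. If $E<\Sigma$, then $H$ has a ground state, which belongs to $\Dom(|X|)\cap\Dom(\cN^{1/2})$.
\end{theorem}

If $V(X)\to\infty$ as $|X|\to\infty$, then $\Sigma=\infty$ and the theorem applies. For decaying potentials we first consider one particle.

\begin{theorem}\label{thmB}
Let $N=1$ and assume {\rm(C)} and {\rm(M)}. There is $M_*>0$, depending only on $\ph$, $M$ and $\beta$, with the following property. If $V$ satisfies {\rm(V)}, $\liminf_{|x|\to\infty}V(x)\ge0$, and
\[
\frac1{2M_*}\|\nabla f\|^2+\ip f{Vf}<0\quad\text{for some real }f\in C_0^\infty(\RR^3),
\]
then $E<\Sigma$ and $H$ has a ground state. Such an $f$ exists if $V(x)\le-c|x|^{-a}$ for large $|x|$, with $c>0$ and $a<2$.
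\end{theorem}

Now let $r_l$ be finitely many distinct points, let $\alpha,Z_l>0$ and $Z=\sum_lZ_l$, and put
\begin{equation}\label{coulomb}
V(X)=-\sum_{j}\sum_l\frac{\alpha Z_l}{|x_j-r_l|}+\sum_{i<j}\frac{\alpha}{|x_i-x_j|},
\qquad \max_l\alpha Z_l\le\frac2\pi .
\end{equation}
The critical hydrogen inequality of \cite{SSS} states that $|p|-2/(\pi|x|)\ge c_s|p|^{2s}-C_s$ on $L^2(\RR^3)$ for $0<s<\frac12$, with $c_s>0$. A smooth partition of unity separating the nuclei changes $|p|$ by a bounded operator and preserves the $H^s$-norm up to equivalence. Hence \eqref{coulomb} satisfies (V).

Write $E(N)$ and $\Sigma(N)$ for $E$ and $\Sigma$, with $E(0)=0$. Let $E^0(n)$ be the lowest energy of $n$ electrons with repulsion but without nuclei. We need a mild regularity of the cutoff:
\begin{enumerate}
\item[\bf(R)] $|\ph|^2=\rho_0+\rho_1$, where $\rho_0$ is a Schwartz function, $\rho_1$ is bounded with compact support in $\RR^3\setminus\{0\}$, and the Fourier transform of $\rho_1$ is $O(|z|^{-2})$.
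\end{enumerate}
Schwartz cutoffs satisfy (R), and so does the sharp cutoff, a multiple of the indicator function of a ball centered at $0$.

\begin{theorem}\label{thmC}
Assume {\rm(C), (M)} and {\rm(R)}, and let $V$ be given by \eqref{coulomb}. If $N<Z+1$, then
\begin{equation}\label{binding}
E(N)<\min_{1\le n\le N}\{E(N-n)+E^0(n)\}\le\Sigma(N),
\end{equation}
and $H$ has a ground state.
\end{theorem}

\begin{rem}
For $N=1$, Theorem \ref{thmB} shows that (R) is not needed. Thus, under (C),
\[
|p-A(x)|-\frac{\alpha Z}{|x|}+\Hf,\qquad 0<\alpha Z\le\frac2\pi,
\]
has a ground state if and only if $\ph\neq0$. Indeed, a ground state of $|p|-\alpha Z/|x|$ would be unique and positive, hence invariant under the unitary dilations, which is impossible. For $\alpha Z>2/\pi$ the operator is unbounded from below, by \cite{He} and Lemma \ref{comp}. The main theorem of \cite{HHS} is recovered, with weaker hypotheses, in Remark \ref{recover}.
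\end{rem}

\section{Domains and bounds of the kinetic energy}\label{s3}
In this section we fix one particle and drop its index. We allow two modifications of the model.
\begin{itemize}
\item The particle may be confined to an open set $\Omega\subset\RR^3$. Then $D=D^\Omega$ is the closure of $\gamma\cdot(p-A)$ on the vectors of $\sD$ supported in $\Omega$, and $T=T^\Omega=(D^*D+M^2)^{1/2}$. We write $p_\Omega$ for the square root of the Dirichlet Laplacian.
\item The photon space may be $\fh\otimes\CC^2$, with $G_x$ replaced by $G_x\otimes u$ for a unit vector $u\in\RR^2$.
\end{itemize}
Constants do not depend on $\Omega$ or $u$. If $M=0$, they also remain valid when $M$ is replaced by any number in $(0,1]$.

\subsection{Resolvent formulae}
We have
\begin{equation}\label{dom}
\Dom(D)\cap\Dom(\Lambda)=H_0^1(\Omega)\cap\Dom(\Lambda).
\end{equation}
The inclusion $\supset$ follows by approximation. Conversely, $Y_\ep=(1+\ep\cN)^{-1}$ preserves $\sD$ and $Y_\ep A$ is bounded. So for $v$ in the left side, $Y_\ep v\in H_0^1$ and $\gamma\cdot p\,Y_\ep v=Y_\ep(Dv+\gamma\cdot Av)$. Let $\ep\to0$ and use $\|\gamma\cdot p\,v\|=\|p_\Omega v\|$ on $H^1_0$.

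For $t>0$ put
\[
P_t=t^2(T^2+t^2)^{-1},\qquad S_t=tD(T^2+t^2)^{-1}.
\]
Both are contractions. By the spectral theorem,
\begin{align}
\ip\Psi{T\Psi}&=\frac2\pi\int_0^\infty\ip\Psi{(1-P_t)\Psi}\,dt,\label{sqrt}\\
t^2\ip\Psi{(1-P_t)\Psi}&=\min_{v\in\Dom(D)}\big(\|Dv\|^2+M^2\|v\|^2+t^2\|\Psi-v\|^2\big),\label{var}
\end{align}
and the minimum is attained at $v=P_t\Psi$. In particular, extension by zero gives $T^{\RR^3}\le T^\Omega$ and $|p|\le p_\Omega$ as forms on functions supported in $\Omega$.

For $f\in L^\infty(\Omega;\RR^3)$, let $T[f]$, $P_t[f]$, $S_t[f]$ be defined with $D[f]=D+\gamma\cdot f$ in place of $D$. The resolvent identity gives
\begin{gather}
P_t-P_t[f]=t^{-1}\big(S_t[f]^*\,(\gamma\cdot f)\,P_t+P_t[f]\,(\gamma^*\!\cdot f)\,S_t\big),\label{res}\\
\|P_t[f]-P_t\|+\|S_t[f]-S_t\|\le C\|f\|_\infty/t.\label{lip}
\end{gather}
Hence $\frac d{d\tau}P_t[\tau f]|_{\tau=0}=-B_t(f)$, where
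\[
B_t(f)=t^{-1}\big(S_t^*\,(\gamma\cdot f)\,P_t+P_t\,(\gamma^*\!\cdot f)\,S_t\big).
\]
This expression is linear in $f$. It also makes sense for $f\in L^\infty(\Omega;\cK^3)$, with $\cK$ any separable Hilbert space, and then maps into $\cK\otimes\sH$.

For a real bounded Lipschitz function $\chi$, and for $U=e^{a^*(g)-a(g)}$, we have
\begin{equation}\label{cov}
e^{-i\chi}De^{i\chi}=D[\nabla\chi],\qquad U^*DU=D[-2\Re\ip g{G_x}].
\end{equation}
The first identity and \eqref{lip} imply
\begin{equation}\label{comm}
\|[P_t,\chi]\|+\|[S_t,\chi]\|\le C\|\nabla\chi\|_\infty/t .
\end{equation}
Differentiating the second identity and taking the part antilinear in $g$ gives $[a(g),P_t]=B_t(\ip g{G_x})$. Take $g=\omega^{1/2}g_i$, where $(g_i)$ is a union of orthonormal bases for the dyadic shells, and sum the squares of the norms. Since $\omega^{1/2}G_x\in\fh^3$ and $\|S_t\|\le t(t^2+M^2)^{-1/2}$, we obtain
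\begin{equation}\label{LP}
\|\Lambda P_t\Psi\|\le C\,\frac{t^2}{t^2+M^2}\big(1+(t^2+M^2)^{-1/2}\big)\|\Lambda\Psi\| .
\end{equation}

\begin{lem}\label{comp}
Let $0<s<\frac12$. Then $Q(T)\cap\Dom(\Lambda)=Q(p_\Omega)\cap\Dom(\Lambda)$, and for every $\ep>0$,
\[
T^{2s}\le C(p_\Omega^{2s}+\Lambda^2),\qquad \pm(T-p_\Omega)\le\ep(p_\Omega^{2s}+\Hf)+C_\ep .
\]
\end{lem}
\begin{proof}
Let $\Psi\in\Dom(\Lambda)$ and $y(t)=\ip\Psi{(1-P_t)\Psi}^{1/2}$. Define $y_0(t)$ in the same way for $A=0$ and $M=0$. By \eqref{dom} and \eqref{LP}, the minimizer in \eqref{var} for either problem is admissible in the other. The triangle inequality therefore gives
\[
|y(t)-y_0(t)|\le C\|\Lambda\Psi\|/t\qquad(t\ge1).
\]
Together with \eqref{sqrt} this proves the equality of domains. It also proves the first bound, because $\|T^s\Psi\|^2=c_s\int_0^\infty y^2t^{2s-1}dt$. Finally $y_0\le t^{-s}\|p_\Omega^s\Psi\|$ and $y,y_0\le\|\Psi\|$, so for $t_0\ge1$,
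\[
\int_0^\infty|y^2-y_0^2|\,dt\le t_0\|\Psi\|^2+Ct_0^{-s}\|\Lambda\Psi\|\|p_\Omega^s\Psi\|+Ct_0^{-1}\|\Lambda\Psi\|^2 .
\]
Choose $t_0$ large.
\end{proof}

\subsection{A Hardy-type inequality}
\begin{lem}\label{hardy}
Assume {\rm(C)} and {\rm(M)}. Then $\Dom(\Lambda)\subset\Dom(T^{-1})$ and $\|T^{-1}\Psi\|\le C\|\Lambda\Psi\|$.
\end{lem}
\begin{proof}
Only the case $\beta<1$, $\ph\ne0$ needs proof. Let $\mathbf 1_\mu$ be the standard basis of $\RR^3$. Since the fields commute,
\[
(U_\mu(\ell)\Psi)(x)=\exp\Big(-i\int_0^\ell A_\mu(x+\tau\mathbf 1_\mu)\,d\tau\Big)\Psi(x+\ell\mathbf 1_\mu)
\]
defines a unitary group. Its generator equals $p_\mu-A_\mu$ on $\sD$, so $\|(U_\mu(\ell)-1)\Psi\|\le|\ell|\,\|(p_\mu-A_\mu)\Psi\|$. The product $U_1(\ell)U_2(\ell)U_1(-\ell)U_2(-\ell)$ is multiplication by $e^{-i\Theta_3(x)}$, where $\Theta_3(x)$ is the line integral of $A$ around a square of side $\ell$ with corner $x$. Define $\Theta_1,\Theta_2$ cyclically. For unitaries, $\|(UU'-1)\Psi\|\le\|(U-1)\Psi\|+\|(U'-1)\Psi\|$. Hence
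\begin{equation}\label{flux}
\Xi:=\sum_{\mu=1}^3(2-2\cos\Theta_\mu(x))\le16\ell^2(p-A)^2\le\frac{16\ell^2}{1-\beta}\,T^2
\end{equation}
as forms on $\sD$. The resulting bound of $\Xi$ by $T^2$ extends to $\Dom(D)$ by closure.

We have $\Theta_\mu(x)=a(e^{-ik\cdot x}g_\mu)+a^*(e^{-ik\cdot x}g_\mu)$ with $g_\mu\in\fh$. Choose a compact set $\mathcal S\subset\RR^3\setminus\{0\}$ with $1_{\mathcal S}\ph\ne0$. As $\ell\to0$, $\ell^{-2}1_{\mathcal S}g_\mu$ converges in $\fh$ to $-i1_{\mathcal S}(k\times G_0)_\mu$. These limits have the positive definite Gram matrix
\[
\int_{\mathcal S}\frac{|\ph(k)|^2}{2|k|}\big(|k|^2\delta_{\mu\nu}-k_\mu k_\nu\big)\,dk .
\]
So we can fix a small $\ell$ and find $h_\mu\in\fh$, supported in $\mathcal S$, with $\ip{h_\mu}{g_\nu}=\delta_{\mu\nu}$. Put $b_\mu=a(e^{-ik\cdot x}h_\mu)$. Then $b_\mu$ and $b_\mu^*$ are $\Lambda$-bounded, and $[b_\mu,F(\Theta)]=(\partial_\mu F)(\Theta)$ for smooth periodic $F$.

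Take $F_\mu=\sin\Theta_\mu/\Xi_\ep$, where $\Xi_\ep=\Xi+\ep$. Since $\sum_\mu\sin^2\Theta_\mu\le\Xi$ and $\sum_\mu\cos\Theta_\mu=3-\Xi/2$,
\[
\sum_\mu F_\mu^2\le\frac1{\Xi_\ep},\qquad
\sum_\mu\partial_\mu F_\mu=\frac{\sum\cos\Theta_\mu}{\Xi_\ep}-\frac{2\sum\sin^2\Theta_\mu}{\Xi_\ep^2}\ge\frac1{\Xi_\ep}-\frac12 .
\]
Therefore
\[
\|\Xi_\ep^{-1/2}\Psi\|^2-\tfrac12\|\Psi\|^2\le\sum_\mu\big(\ip{b_\mu^*\Psi}{F_\mu\Psi}-\ip{F_\mu\Psi}{b_\mu\Psi}\big)
\le C\|\Lambda\Psi\|\,\|\Xi_\ep^{-1/2}\Psi\| .
\]
Thus $\Xi_\ep^{-1}\le C\Lambda^2$, uniformly in $\ep$. By \eqref{flux} and the operator monotonicity of the inverse, $(T^2+\ep)^{-1}\le C\Lambda^2$ for all $\ep>0$. Let $\ep\to0$.
\end{proof}

\subsection{Localization of the particles}
Let $q^\Omega$ be the form $q$ with every $T_j$ replaced by $T_j^\Omega$. We have seen that $q\le q^\Omega$.

\begin{lem}\label{ims}
Let $\chi_y(X)$ be real, symmetric, bounded Lipschitz functions, indexed by a measure space, with
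\[
\int\chi_y^2\,d\nu(y)=1,\qquad\int|\nabla_X\chi_y|^2\,d\nu(y)\le\delta^2,\qquad\operatorname{supp}\chi_y\subset\Omega_y^N .
\]
Then, for $\Psi\in\cQ$,
\[
\int q^{\Omega_y}(\chi_y\Psi)\,d\nu(y)\le q(\Psi)+C_0\delta^2\|\Lambda\Psi\|^2,
\]
where $C_0$ does not depend on $V$. The same holds with $\Hfm$ in place of $\Hf$ in the forms.
\end{lem}
\begin{proof}
Only the kinetic energies fail to commute with $\chi_y$. Fix a particle and let $v=P_t\Psi$, taken on $\RR^3$. Use $\chi_yv$ in \eqref{var} for $T^{\Omega_y}$ and $\chi_y\Psi$. Since $\int\chi_y\nabla\chi_y\,d\nu=0$,
\[
\int\|D\chi_yv\|^2d\nu\le\|Dv\|^2+\delta^2\|v\|^2 .
\]
By \eqref{sqrt}, the increase of the kinetic energy is at most
\[
\frac{2\delta^2}\pi\int_0^\infty\|P_t\Psi\|^2\,\frac{dt}{t^2}=\frac{\delta^2}2\ip\Psi{T^{-1}\Psi}.
\]
Now apply Lemma \ref{hardy}.
\end{proof}

\section{Non-local pull-through formula}\label{s4}
We now divide the $N$ particles into at most two groups, and require antisymmetry within each group. The particles of one group share a coupling function $G^j=G\otimes u_j$ and a set $\Omega_j$. This set is $\RR^3$, $\{|x|<R\}$ or $\{|x|>L\}$, with $R,L\ge1$. The original model has one group, $\Omega_j=\RR^3$ and an undoubled photon space.

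For the unit ball and its exterior, $\Dom(p_\Omega^s)=H^s(\Omega)$ with equivalent norms when $s<\frac12$; see \cite[Chapter 1, \S11]{LM}. By scaling, $p_{\Omega_j}^{2s}\le C(|p_j|^{2s}+1)$ uniformly in $R$ and $L$. Together with $|p_j|\le p_{\Omega_j}$, (V) and Lemma \ref{comp}, this gives
\begin{equation}\label{coercive}
H_m:=\sum_jT_j+V+\Hfm\ge c\Big(\sum_jp_{\Omega_j}^{2s}+\Hfm\Big)-C,\qquad0\le m\le1,
\end{equation}
as forms on $\cQ_m=\bigcap_jQ(p_{\Omega_j})\cap Q(V_+)\cap Q(\Hfm)$. The constants depend on $V$ only through those in (V).

Call $V$ \emph{subcritical} if $V_-\le a\sum_j|p_j|+b$ for some $a<1$ and $b\ge0$. For $\lambda\in(0,1]$, the potential $V+\lambda V_-$ is subcritical and satisfies (V) with the same constants as $V$. In this section and the next, $V$ is subcritical and $0<m\le1$. Then the form is closed on $\cQ_m$ and defines a self-adjoint operator $H_m$. Put
\[
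E_m=\inf\operatorname{spec}(H_m),\qquad K=H_m-E_m .
\]
An \emph{approximate ground state} is a unit vector in $\operatorname{Ran}1_{[0,\ep]}(K)$, where $0<\ep\le m^2$. In all applications $E_m$ is bounded above by a fixed constant. By \eqref{coercive} and Lemma \ref{comp}, approximate ground states then satisfy
\begin{equation}\label{plus}
\|\Psi\|_+:=\|\Lambda\Psi\|+\sum_j\|T_j^s\Psi\|\le C .
\end{equation}
Constants denoted by $C$ do not depend on $m,\ep,R,L,u_j,a$ or $b$.

For one particle define the current
\[
J(f)\Psi=\frac2\pi\int_0^\infty B_t(f)\Psi\,dt ,
\]
and put $w_\delta(x)=\min\{1,\delta|x|\}$.

\begin{lem}\label{current}
Let $\|\Psi\|_+<\infty$ and $f\in L^\infty(\Omega;\cK^3)$.
\begin{enumerate}
\item[\rm(1)] The integral converges strongly in $\cK\otimes\sH$, and $\|J(f)\Psi\|\le C\|f\|_\infty\|\Psi\|_+$.
\item[\rm(2)] If $0<\delta\le1$, $|f|\le w_\delta$, $\|\Psi\|_+\le C$ and $\|w_\delta\Psi\|\le C\delta$, then $\|J(f)\Psi\|\le C'\delta^{1/2}$.
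\item[\rm(3)] If $f$ is $\RR^3$-valued, the form $T[\tau f]-T$ is given on $\cQ_m$ by an operator, and $\tau^{-1}(T[\tau f]-T)\Psi\to J(f)\Psi$ as $\tau\to0$ for $\Psi\in\cQ_m$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\tilde P_t=P_t-1_{\{t>1\}}$ and $\bar S=\int_1^\infty S_t\,dt/t$. By the polar decomposition of $D$ and the spectral theorem, this integral and its adjoint converge strongly, and $\|\bar S\|\le\pi/2$. Thus
\begin{equation}\label{Jformula}
\frac\pi2J(f)\Psi=\bar S^*(\gamma\cdot f)\Psi+\int_0^\infty\big(S_t^*(\gamma\cdot f)\tilde P_t\Psi+P_t(\gamma^*\!\cdot f)S_t\Psi\big)\frac{dt}t .
\end{equation}
The sum $\|\tilde P_t\Psi\|+\|S_t\Psi\|$ is at most $2t\|T^{-1}\Psi\|$ for $t\le1$, and at most $2t^{-s}\|T^s\Psi\|$ for $t>1$. By Lemma \ref{hardy},
\begin{equation}\label{decay}
\|\tilde P_t\Psi\|+\|S_t\Psi\|\le C\min\{t,t^{-s}\}\|\Psi\|_+ .
\end{equation}
This proves (1). In the situation of (2), \eqref{comm} gives in addition
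\[
\|w_\delta\tilde P_t\Psi\|+\|w_\delta S_t\Psi\|\le C\delta(1+1/t).
\]
Since $\int_0^\infty\min\{t,t^{-s},\delta(1+1/t)\}\,dt/t\le C\delta^{1/2}$, (2) follows.

By \eqref{sqrt} and \eqref{res}, $\frac\pi2\tau^{-1}(T[\tau f]-T)\Psi$ is the right side of \eqref{Jformula} with the left factors $\bar S^*,S_t^*,P_t$ evaluated at $D[\tau f]$. These factors converge in norm as $\tau\to0$, by \eqref{lip}. So (3) follows from \eqref{decay} and dominated convergence.
\end{proof}

\begin{prop}[Pull-through formula]\label{pull}
Let $\Psi$ be an approximate ground state. Then
\begin{equation}\label{pt}
a(k)\Psi=(K+\omega_m(k))^{-1}\sum_jJ_j(G^j(k))\Psi+r(k),\qquad\int\|r(k)\|^2dk\le Cm^{-3}\ep^2 .
\end{equation}
If $j$ runs over one group and $\chi$ is real, bounded and Lipschitz on its set $\Omega_j$, then
\begin{equation}\label{gauge}
\Big\|(K+\omega_m(k))^{-1}\sum_jJ_j(\nabla\chi)\Psi\Big\|\le\sum_j\|\chi(x_j)\Psi\|+Nm\|\chi\|_\infty .
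\end{equation}
\end{prop}
\begin{proof}
Let $Y$ be either $i\sum_j\chi(x_j)$ or $a^*(g)-a(g)$ with $g\in\Dom(\omega)$, and put $U=e^{\tau Y}$. Then $U$ preserves $\cQ_m$, and $\cQ_m\subset\Dom(Y)$. By \eqref{cov} and Lemma \ref{current}(3), $\tau^{-1}(U^*H_mU-H_m)$ converges strongly on $\cQ_m$ to the symmetric operator
\[
\dot H=\sum_jJ_j(\nabla\chi)\qquad\text{or}\qquad\dot H=a(\omega_mg)+a^*(\omega_mg)-\sum_jJ_j(2\Re\ip g{G^j}),
\]
respectively. For $\Phi\in\Dom(K)$,
\[
\ip{U\Phi}{K\Psi}-\ip{K\Phi}{U^*\Psi}=\ip{(U^*H_mU-H_m)\Phi}{U^*\Psi}.
\]
Divide by $\tau$ and let $\tau\to0$. Since $K\Psi\in\Dom(K)\subset\Dom(Y)$, we find that $Y\Psi\in\Dom(K)$ and
\[
KY\Psi=YK\Psi+\dot H\Psi .
\]
For the first choice of $Y$ this gives \eqref{gauge}, because $\|K\Psi\|\le m^2$ and $\omega_m\ge m$. For the second choice, the part antilinear in $g$ reads
\[
Ka(g)\Psi+a(\omega_mg)\Psi=a(g)K\Psi+\sum_jJ_j(\ip g{G^j})\Psi .
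\]
The algebraic tensor product of $\Dom(\omega)$ and $\Dom(K)$ is a core for $\omega_m\otimes1+1\otimes K$. So \eqref{pt} holds with $r(k)=(K+\omega_m(k))^{-1}a(k)K\Psi$. Finally $m\cN\le\Hfm\le C(K+1)$ by \eqref{coercive}, whence
\[
\int\|r(k)\|^2dk\le m^{-2}\|\cN^{1/2}K\Psi\|^2\le Cm^{-3}\ep^2 .\qedhere
\]
\end{proof}

\section{Photon number localization and equicontinuity}\label{s5}
Here we work with the original model on $\sH$. We consider approximate ground states with
\begin{equation}\label{tail}
\|w_\delta(X)\Psi\|\le C\delta\qquad\text{for all }\delta\in[m,1].
\end{equation}
Define
\[
F_\mu(k)=(K+\omega_m(k))^{-1}\sum_jJ_j(\mathbf 1_\mu e^{-ik\cdot x})\Psi .
\]
Then \eqref{pt} reads
\begin{equation}\label{ptF}
a(k)\Psi=\sum_\mu G_{0,\mu}(k)F_\mu(k)+r(k),\qquad\int\|r(k)\|^2dk\le Cm .
\end{equation}

\begin{lem}\label{F}
Assume \eqref{tail}. Then $\|F_\mu(k)\|\le C|k|^{-1/2}$. Moreover, if $\kappa\in(0,1]$, $\delta\in[m,1]$, $|k|,|k'|\ge\kappa$ and $|k-k'|\le\delta$, then
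\[
\|F_\mu(k)-F_\mu(k')\|\le C\kappa^{-2}\delta^{1/2}.
\]
\end{lem}
\begin{proof}
If $\omega_m(k)\ge1$, the first bound follows from Lemma \ref{current}(1). Otherwise put $\delta=\omega_m(k)$ and $\chi(x)=x_\mu\eta(\delta x)$, where $\eta\in C_0^\infty(\RR^3)$ is real and equals $1$ on the unit ball. Then
\[
|\chi|\le Cw_\delta/\delta,\qquad|\mathbf 1_\mu e^{-ik\cdot x}-\nabla\chi|\le Cw_\delta .
\]
By \eqref{gauge} and \eqref{tail}, the contribution of $\nabla\chi$ to $F_\mu(k)$ is bounded by $C$. By Lemma \ref{current}(2), the rest is bounded by $C\delta^{-1}\delta^{1/2}\le C|k|^{-1/2}$.

For the second bound, the two resolvents have norm at most $\kappa^{-1}$ and differ by at most $\kappa^{-2}\delta$. Also $|e^{-ik\cdot x}-e^{-ik'\cdot x}|\le2w_\delta(x)$. Apply Lemma \ref{current}(1) and (2).
\end{proof}

\begin{prop}\label{compact}
Let $m_n\to0$, and let $V_n$ be subcritical potentials satisfying {\rm(V)} with common constants. Let $\Psi_n$ be approximate ground states of the corresponding Hamiltonians, whose lowest energies are bounded above. If \eqref{tail} holds uniformly in $n$, then $\sup_n\|\cN^{1/2}\Psi_n\|<\infty$ and $(\Psi_n)$ has a norm convergent subsequence.
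\end{prop}
\begin{proof}
By \eqref{ptF} and Lemma \ref{F}, $\|a(k)\Psi_n-r_n(k)\|\le C|\ph(k)|/|k|$. The right side is square integrable by (C), which proves the first claim.

Fix $\kappa,\delta\in(0,1)$. Divide the shell $\mathcal S=\{\kappa\le|k|\le1/\kappa\}$ into finitely many sets $\mathcal S_i$ of diameter at most $\delta$. Let $\Pi$ be the projection in $\fh$ onto the span of the functions $1_{\mathcal S_i}G_{0,\mu}$. In \eqref{ptF}, replace $F_\mu$ by one of its values on each $\mathcal S_i$, and by $0$ outside $\mathcal S$. The resulting sum lies in $\operatorname{Ran}\Pi\otimes\sH$. Since
\[
\ip{\Psi_n}{d\Gamma(1-\Pi)\Psi_n}=\|((1-\Pi)\otimes1)\,a(\cdot)\Psi_n\|^2_{\fh\otimes\sH},
\]
Lemma \ref{F} gives
\[
\limsup_{n\to\infty}\ip{\Psi_n}{d\Gamma(1-\Pi)\Psi_n}\le C\int_{\RR^3\setminus\mathcal S}\frac{|\ph(k)|^2}{|k|^2}\,dk+C\kappa^{-4}\delta .
\]
This is arbitrarily small if we choose first $\kappa$ and then $\delta$. Note that $1-\Gamma(\Pi)\le d\Gamma(1-\Pi)$. The operator
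\[
\mathcal C=1_{\{|X|\le R\}}\,1_{\{\sum_j|p_j|\le R\}}\otimes\Gamma(\Pi)1_{\{\cN\le R\}}
\]
is compact. By \eqref{tail}, \eqref{coercive} and the bounds just proved, $\limsup_n\|(1-\mathcal C)\Psi_n\|$ is arbitrarily small for suitable $\Pi$ and $R$. Hence $\{\Psi_n\}$ is totally bounded.
\end{proof}

\section{Decoupling of distant electrons}\label{s6}
Let $V$ be the potential \eqref{coulomb} and assume (R). Let $L$ be large, $R=L^{3/5}$ and $1\le n\le N$. Put $u_\theta=(\cos\theta,\sin\theta)$. We use the doubled photon space and the following two groups:
\begin{center}
\begin{tabular}{llll}
group I:&$N-n$ electrons&in $\Omega_\rI=\{|x|<R\}$,&coupled to $G\otimes u_0$;\\
group II:&$n$ electrons&in $\Omega_\rII=\{|x|>L\}$,&coupled to $G\otimes u_\theta$.
\end{tabular}
\end{center}
Let $\cE_n(\theta)$ be the infimum of the form \eqref{coercive} with $m=0$ over unit vectors.

\begin{prop}\label{cluster}
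$|\cE_n(0)-\cE_n(\pi/2)|\le CL^{-11/10}$.
\end{prop}
\begin{proof}
Introduce a photon mass $m>0$ and replace $V$ by $V+mV_-$. If $M=0$, also replace $M$ by $m$. As $m\to0$ the forms decrease to the original form on a dense subspace of $\cQ_0$, so their infima $E_m(\theta)$ converge to $\cE_n(\theta)$. It therefore suffices to prove the bound for $E_m$, uniformly in $m$. A trial state supported in unit balls, with the photon vacuum, shows that $E_m(\theta)\le C$.

Let $\Psi$ be an approximate ground state at the angle $\theta$. Write $J_\rI$ and $J_\rII$ for the sums of the currents over the two groups. Constants $C_m$ may depend on $m$, but not on $\ep$ or $\theta$.

\smallskip\noindent\emph{Step 1: variation of the angle.}
Let $A^\perp$ and $b(k)$ be the field and the annihilation operator in the direction $u_\theta^\perp=(-\sin\theta,\cos\theta)$. We have $u_{\theta+\tau}=u_\theta\cos\tau+u_\theta^\perp\sin\tau$. Hence for an electron of group II the operator $\tilde D$ at the angle $\theta+\tau$ satisfies
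\[
\|(\tilde D-D+\tau\gamma\cdot A^\perp)v\|\le C\tau^2\|\Lambda v\|,\qquad|\tau|\le1 .
\]
Use $v=P_t\Psi$ in \eqref{var} for $\tilde D$. This is allowed by \eqref{dom} and \eqref{LP}. Since now $M>0$, \eqref{LP} gives $\|\Lambda P_t\Psi\|\le C_m\min\{t^2,1\}$. With $DP_t=tS_t$ and \eqref{decay} we obtain
\[
\ip\Psi{(\tilde T-T)\Psi}\le-\frac{4\tau}\pi\Re\int_0^\infty\ip{S_t\Psi}{\gamma\cdot A^\perp P_t\Psi}\frac{dt}t+C_m\tau^2 .
\]
The operators $P_t$ and $S_t$ of this electron commute with $b(k)$. Therefore
\[
t^{-1}\Re\ip{S_t\Psi}{\gamma\cdot A^\perp P_t\Psi}=\Re\int\ip{B_t(G(k))\Psi}{b(k)\Psi}\,dk .
\]
Summing over group II, we get
\[
E_m(\theta+\tau)\le E_m(\theta)+\ep+2|\tau|\,\Big|\int\ip{J_\rII(G(k))\Psi}{b(k)\Psi}\,dk\Big|+C_m\tau^2 .
\]
Only group I couples to $b(k)$, with the factor $u_\theta^\perp\cdot u_0=-\sin\theta$. By \eqref{pt} and Lemma \ref{current}(1),
\begin{equation}\label{step}
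E_m(\theta+\tau)\le E_m(\theta)+C_m\ep+2|\tau|\,|I|+C_m\tau^2,
\end{equation}
where
\[
I=\int\ip{J_\rII(G(k))\Psi}{(K+\omega_m(k))^{-1}J_\rI(G(k))\Psi}\,dk .
\]
Let $\zeta\in C_0^\infty(\{|k|<2\};[0,1])$ equal $1$ on the unit ball, and put $\kappa=L^{-9/10}$. Split $I=I_<+I_>$ by inserting $\zeta(k/\kappa)$ and $1-\zeta(k/\kappa)$.

\smallskip\noindent\emph{Step 2: soft photons.}
On $\Omega_\rI$ take $\chi(x)=e(k)\cdot x$. Then $|\chi|\le R$ and $|e(k)e^{-ik\cdot x}-\nabla\chi|\le|k|R$. By \eqref{gauge} and Lemma \ref{current}(1),
\[
\|(K+\omega_m(k))^{-1}J_\rI(G(k))\Psi\|\le CR\,|\ph(k)|\,|k|^{-1/2}.
\]
Also $\|J_\rII(G(k))\Psi\|\le C|\ph(k)||k|^{-1/2}$, and $\ph$ is bounded by (R). Hence
\[
|I_<|\le CR\kappa^2=CL^{-6/5}.
\]

\smallskip\noindent\emph{Step 3: the remaining photons.}
With $h_\lambda(k)=(1-\zeta(k/\kappa))e^{-\lambda\omega_m(k)}$ we have
\[
I_>=\int_0^\infty\ip{J_\rII(G)\Psi}{(1\otimes e^{-\lambda K})J_\rI(h_\lambda G)\Psi}_{\fh\otimes\sH}\,d\lambda .
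\]
Let $\mathsf y(z)=e^{-|z|}/(4\pi|z|)\in L^2(\RR^3)$ be the Green function of $1-\Delta$. Put $\cK=L^2(\RR^3;\CC^3)$ and define a bounded operator $\cT_\lambda:\cK\to\fh$ by
\[
\cT_\lambda\xi=\sum_\nu\int\xi_\nu(z)\,(1-\Delta_z)\big(\zeta(z/R)\,h_\lambda G_{z,\nu}\big)\,dz .
\]
For $x\in\Omega_\rI$ we have $h_\lambda G_{x,\nu}=\cT_\lambda f_\nu(x)$, where $f_\nu(x)=\mathsf y(x-\cdot)\mathbf 1_\nu$ has constant norm in $\cK$. Since the current is linear in its argument, the integrand of $I_>$ equals
\[
\ip{J_\rII(\cT_\lambda^*G)\Psi}{(1\otimes e^{-\lambda K})J_\rI(f)\Psi}_{\cK\otimes\sH}.
\]
By Lemma \ref{current}(1), its modulus is at most $C\sup_{x\in\Omega_\rII}\max_\mu\|\cT_\lambda^*G_{x,\mu}\|_\cK$. Now
\[
(\cT_\lambda^*G_{x,\mu})_\nu(z)=(1-\Delta_z)\big(\zeta(z/R)\,W_\lambda^{\mu\nu}(z-x)\big),
\]
where
\[
W_\lambda^{\mu\nu}(z)=\int_{\RR^3}h_\lambda(k)\frac{|\ph(k)|^2}{2|k|}\Big(\delta_{\mu\nu}-\frac{k_\mu k_\nu}{|k|^2}\Big)e^{ik\cdot z}\,dk .
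\]
Since $2R\le L/2$, it follows that
\begin{equation}\label{high}
|I_>|\le CR^{3/2}\int_0^\infty\ \sup_{|z|\ge L/2}\ \sum_{|\mathsf a|\le2}|\partial^{\mathsf a}W_\lambda(z)|\,d\lambda .
\end{equation}

We insert $|\ph|^2=\rho_0+\rho_1$. For $\rho_0$, the $l$-th order $k$-derivatives of the amplitude of $\partial^{\mathsf a}W_\lambda$ are supported in $|k|\ge\kappa$. They are bounded by $C_l|k|^{-1-l}e^{-\lambda|k|/2}$, uniformly in $m$. Integrating by parts $l=20$ times, we see that this part contributes at most
\[
CL^{-20}\int_{|k|\ge\kappa}|k|^{-22}dk\le C(\kappa L)^{-20}=CL^{-2}
\]
to the integral in \eqref{high}. For $\rho_1$ and large $L$, the amplitude is $\rho_1$ times a smooth function with fixed compact support, each of whose derivatives is $O(e^{-c\lambda})$. Its Fourier transform is the convolution of a function of size $O(\langle z\rangle^{-2})$ with a function of size $O(e^{-c\lambda}\langle z\rangle^{-6})$. So this part also contributes at most $CL^{-2}$. Thus
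\[
|I_>|\le CR^{3/2}L^{-2}=CL^{-11/10}.
\]

\smallskip\noindent\emph{Step 4: conclusion.}
Insert these bounds in \eqref{step} and let $\ep\to0$. For all $\theta$ and $|\tau|\le1$,
\[
E_m(\theta+\tau)\le E_m(\theta)+C|\tau|L^{-11/10}+C_m\tau^2 .
\]
Pass from $0$ to $\pi/2$, and from $\pi/2$ to $0$, in steps of equal length, and let this length tend to zero.
\end{proof}

\section{Proofs of the main theorems}\label{s7}
Suppose that $E<\Sigma$. Then there are $R_0,e_0>0$ such that
\begin{equation}\label{gap}
q(\Phi)\ge(E+2e_0)\|\Phi\|^2\quad\text{if }\Phi\in\cQ\text{ vanishes for }|X|<R_0 .
\end{equation}
We shall use the partition of unity
\begin{equation}\label{part}
\chi_0=\cos\vartheta,\qquad\chi_1=\sin\vartheta,\qquad\vartheta(X)=\min\{\pi/2,\ \delta(|X|-R_0)_+\},
\end{equation}
for which $|\nabla\chi_0|^2+|\nabla\chi_1|^2\le\delta^2$.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $m_n=1/n$ and $V_n=V+m_nV_-$. Let $q_n$ be the form of the corresponding Hamiltonian with photon mass $m_n$, and let $E_n$ be its infimum. Then $q_n\ge q$, and $q_n\to q$ on $\sD\cap\sH$. Hence $E_n\to E$, and we may assume $E_n\le E+e_0$.

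Choose approximate ground states $\Psi_n$. Lemma \ref{ims}, \eqref{plus} and \eqref{gap} give
\[
E_n+e_0\|\chi_1\Psi_n\|^2\le q_n(\chi_0\Psi_n)+q_n(\chi_1\Psi_n)\le E_n+m_n^2+C\delta^2 .
\]
Since $w_\delta(X)\le\delta R_0+\frac\pi2\chi_1$, this proves \eqref{tail}. By Proposition \ref{compact}, a subsequence of $(\Psi_n)$ converges to a unit vector $\Phi$. We have $q(\Psi_n)\le q_n(\Psi_n)\to E$. The closed form of $H$ is lower semicontinuous, so $\Phi$ minimizes it, and $H\Phi=E\Phi$.

The bound on $\|\cN^{1/2}\Psi_n\|$ and the bound \eqref{tail} pass to the limit. Letting $\delta\to0$ in the latter gives $\Phi\in\Dom(|X|)$.
\end{proof}

\begin{rem}\label{recover}
Let $V$ be subcritical, as are all potentials in \cite{HHS}. Suppose that $H_m$ has normalized ground states $\Phi_m$ with $\||X|\Phi_m\|$ bounded as $m\to0$. Then \eqref{tail} holds, and the same proof with $V_n=V$ and $\Psi_n=\Phi_{m_n}$ gives a ground state of $H$ without assuming $E<\Sigma$. For $\ph\neq0$ this contains the main theorem of \cite{HHS}, with $\langle x\rangle^2$ weakened to $|x|$ and $\omega^{3/2}\ph\in L^2$ weakened to $\ph\in L^2$.
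\end{rem}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $q^0$ be the form with $V=0$, and $E^0$ its infimum. Since $\liminf V\ge0$, we have $\Sigma\ge E^0$. Take a unit vector $\Psi$ with $q^0(\Psi)\le E^0+\ep$, where $\ep\le1$. Then $\|\Lambda\Psi\|^2\le E^0+2$.

Normalize $f$ and apply Lemma \ref{ims} to $\chi_y(x)=f(x-y)$, $y\in\RR^3$. Let $\Psi_y$ be obtained from $\chi_y\Psi$ by translating the particle and the photons by $-y$. This translation preserves $q^0$. Moreover $\int\|\Psi_y\|^2dy=1$ and $\int\ip{\Psi_y}{V\Psi_y}\,dy=\ip f{Vf}$. Hence
\[
E\le\int q(\Psi_y)\,dy\le E^0+\ep+C_0(E^0+2)\|\nabla f\|^2+\ip f{Vf}.
\]
Define $M_*$ by $1/(2M_*)=C_0(E^0+2)$ and let $\ep\to0$. We obtain $E<E^0\le\Sigma$, so Theorem \ref{thmA} applies. For the last assertion, dilate a function supported in $\{1<|x|<2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We use the notation of Section \ref{s6}, with $\Omega=\Omega_\rI\cup\Omega_\rII$. The form $q^\Omega$ is a direct sum over the number $n$ of electrons in $\Omega_\rII$. By antisymmetrization, its $n$-th summand is the two-group model with a common field. At $\theta=0$ the second copy of the field is free and does not affect the infimum. So for $n\geq1$ the infimum of this summand is $\cE_n(0)$. In particular
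\begin{equation}\label{common}
E(N)\le\cE_n(0).
\end{equation}

At $\theta=\pi/2$ the Hilbert space is the tensor product of two systems, each with its own field, and the form is $q_\rI+q_\rII+U$. Here $q_\rI$ is the form of $N-n$ electrons in $\Omega_\rI$ with the nuclei, and $q_\rII$ is the form of $n$ electrons in $\Omega_\rII$ without nuclei. The remaining potential is
\begin{equation}\label{U}
U=\alpha\sum_{j\in\rII}\Big(\sum_{i\in\rI}\frac1{|x_i-x_j|}-\sum_l\frac{Z_l}{|x_j-r_l|}\Big)
=-\alpha\big(Z-N+n+O(R/L)\big)\sum_{j\in\rII}\frac1{|x_j|}.
\end{equation}

\smallskip\noindent\emph{Step 1: the second inequality in \eqref{binding}.}
Denote the minimum in \eqref{binding} by $E_*$. We have $q_\rI\ge E(N-n)$, $q_\rII\ge E^0(n)$ and $U\ge-C/L$. So Proposition \ref{cluster} gives
\begin{equation}\label{lower}
\cE_n(0)\ge E_*-C/L\qquad(1\le n\le N).
\end{equation}
Take $L_1$ large, and define $L_i$ and $R_i=L_i^{3/5}$ for $i\le N+1$ by $R_{i+1}=16L_i$. Let $\Omega^{(i)}$ be the set $\Omega$ for $L=L_i$. The annuli $\mathcal A_i=\{R_i/3\le|x|\le3L_i\}$ are disjoint. Choose smooth functions $0\le\eta_i\le1$ which equal $1$ outside $\mathcal A_i$, vanish on $\{R_i/2\le|x|\le2L_i\}$, and satisfy $|\nabla\eta_i|\le C/R_1$. Put $\zeta_i(X)=\prod_j\eta_i(x_j)$. For each $X$ one of the $N+1$ annuli contains no electron, so $\sum_i\zeta_i^2\ge1$. Thus Lemma \ref{ims} applies to $\chi_i=\zeta_i/(\sum_l\zeta_l^2)^{1/2}$, with $\delta=C/R_1$.

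If a unit vector $\Psi\in\cQ$ vanishes for $|X|<\sqrt N\,R_{N+1}$, then no $\chi_i\Psi$ has a component with $n=0$. By \eqref{lower},
\[
q(\Psi)+CR_1^{-2}\|\Lambda\Psi\|^2\ge\sum_iq^{\Omega^{(i)}}(\chi_i\Psi)\ge E_*-C/L_1 .
\]
By \eqref{coercive}, $\|\Lambda\Psi\|^2\le C(q(\Psi)+C)$. Letting $L_1\to\infty$ gives $\Sigma(N)\ge E_*$.

\smallskip\noindent\emph{Step 2: trial states.}
We argue by induction on $N$, and so assume $E(N')<\Sigma(N')$ for $1\le N'<N$. Fix $n\in\{1,\dots,N\}$.

For group I, we claim that there is a unit vector $\Psi_\rI$ with
\[
q_\rI(\Psi_\rI)\le E(N-n)+CR^{-2}.
\]
If $n=N$, take the vacuum. Otherwise take a unit vector $\Psi$ of $N-n$ electrons with $q(\Psi)\le E(N-n)+R^{-2}$. Use \eqref{part} with $\delta=\pi/(R-R_0)$, so that $\chi_0$ is supported in $\{|X|<R\}$. Lemma \ref{ims} and \eqref{gap} give
\[
\big(q_\rI(\chi_0\Psi)-E(N-n)\|\chi_0\Psi\|^2\big)+2e_0\|\chi_1\Psi\|^2\le CR^{-2}.
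\]
Both terms on the left are non-negative, so $\Psi_\rI=\chi_0\Psi/\|\chi_0\Psi\|$ has the required property.

For group II, choose a real $\eta\in C_0^\infty((1,4))$ equal to $1$ on $[2,3]$, and put
\[
\zeta_y(X)=\eta\big(L^{-1}\min_{j\le n}|x_j-y|\big),\qquad y\in\RR^3 .
\]
Let $x_j$ have the largest first coordinate among $x_1,\dots,x_n$. Then $\zeta_y(X)=1$ whenever $|y-x_j|\le3L$ and $(y-x_j)\cdot\mathbf 1_1\ge2L$. Hence $\int\zeta_y^2dy\ge cL^3$, while $\int|\nabla_X\zeta_y|^2dy\le CL$. Lemma \ref{ims} therefore applies to
\[
\chi_y=\zeta_y\Big/\Big(\int\zeta_{y'}^2dy'\Big)^{1/2},\qquad\Omega_y=\{|x-y|>L\},\qquad\delta=C/L .
\]
Apply it to a unit vector $\Psi$ of $n$ electrons without nuclei whose energy is at most $E^0(n)+L^{-2}$. For some $y$, the vector $\chi_y\Psi$ is non-zero and its normalized energy on $\Omega_y$ is at most $E^0(n)+CL^{-2}$. Translating the electrons and the photons by $-y$, we get a unit vector $\Psi_\rII$ with
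\[
q_\rII(\Psi_\rII)\le E^0(n)+CL^{-2},\qquad\min_j|x_j|\le4L\ \text{ on its support}.
\]

\smallskip\noindent\emph{Step 3: the first inequality in \eqref{binding}.}
Since $Z-N+n\ge Z-N+1>0$, \eqref{U} shows that $U\le-c/L$ on the support of $\Psi_\rI\otimes\Psi_\rII$, for some $c>0$ and all large $L$. Using \eqref{common}, Proposition \ref{cluster} and this product state, we find
\[
E(N)\le\cE_n(\pi/2)+CL^{-11/10}\le E(N-n)+E^0(n)+CL^{-11/10}-\frac cL ,
\]
where we used $R^{-2}=L^{-6/5}$. For large $L$ the right side is less than $E(N-n)+E^0(n)$. This proves \eqref{binding} and completes the induction. By Theorem \ref{thmA}, $H$ has a ground state.
\end{proof}

\end{document}
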